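\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{d-1}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\erf}{erf}

\begin{document}
\title[Long-chain asymptotics for semiflexible polymers]
{Sharp Long-Chain Asymptotics for Semiflexible Polymers in a Half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the kinetic Fokker--Planck equation, with velocities on the sphere, that describes a semiflexible polymer near a trapping wall. In the plane, Jang and Vel\'azquez proved that solutions are H\"older continuous in the normal variable with any exponent below $1/6$, and that the untrapped mass tends to zero. We show, in every dimension $d\ge2$, that the fundamental solution at chain length $t$ is the Dirichlet heat kernel evaluated in harmonic coordinates, up to an error smaller by the optimal factor $1/t$. The estimate is uniform up to the boundary, including its singular part. We also obtain two-sided Gaussian bounds, the optimal H\"older exponent $1/6$, the limiting profiles of the free and the trapped chains, and a formula for the untrapped mass with relative error $O(1/t)$, uniformly over all nonnegative initial measures.
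\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Semiflexible chains near a wall}
In the wormlike chain model of Kratky and Porod \cite{KP}, a polymer is a curve whose unit tangent performs a Brownian motion on the sphere. The arc length $t$ plays the role of time. Jang and Vel\'azquez \cite{JV} studied this model in a half-plane under a \emph{trapping} condition: a chain that meets the wall continues along it. They constructed a unique measure solution and proved that its untrapped part is smooth away from a singular set. Near that set they obtained H\"older exponents $\alpha$ in the height and $3\alpha$ in the angle, for every $\alpha<1/6$. They also proved that the untrapped mass tends to zero, without a rate. They left aside the three-dimensional problem and the limits of small and large starting height.

The closest quantitative result is due to Bouin, Mischler and Mouhot \cite{BMM}. For a class of equations that includes the present one, they bound the solution from above by $C(1+x_d)t^{-1-d/2}$, for data in weighted $L^1$ and $L^\infty$ spaces. Their matching lower bounds concern other collision operators in one space dimension. In probability, the decay $t^{-1/2}$ of the survival probability from a fixed starting point is known for wide classes of additive functionals \cite{BBT,GLL1}. Conditioned local limit theorems are known for walks driven by a finite Markov chain \cite{GLL2}. For one-dimensional walks with independent steps, Grama and Xiao \cite{GX1,GX2} found heat kernel approximations that are uniform in the endpoints, and Denisov, Tarasov and Wachtel \cite{DTW} found higher order expansions.

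For velocities in $\R^d$, the endpoint exponents $(1/6,1/2)$, which were missed in \cite{HJV}, are now known; see Ramil \cite{Ra}, Henderson, Lucertini and Wang \cite{HLW}, and Kim and Weidner \cite{KW1}. Boundary Harnack estimates are proved in \cite{KW2}, and \cite{Ra} contains two-sided bounds in a bounded interval.

Our purpose is to identify the fundamental solution of the polymer problem for long chains. We do so with the optimal error, in all dimensions, and uniformly in the positions and orientations of both ends.

\subsection{The Fokker--Planck equation with a trapping boundary}
Let $d\ge2$ and let $dn$ be the uniform probability measure on $\Sp$. Points of $\R^d\times\Sp$ are written $z=(x,n)$, $w=(y,m)$ or $\zeta=(\xi,\nu)$. We put $x=(x',x_d)$, $\nabla'=\nabla_{x'}$, $\check z=(x,-n)$ and
\[
\Omega=\{x_d>0\},\qquad \Sigma_-=\{x_d=0,\ n_d\le0\},\qquad \Sigma_0=\{x_d=0,\ n_d=0\}.
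\]
The set $\Sigma_0$ is the \emph{singular boundary}. The distribution $f_r$ of the untrapped chains solves
\begin{equation}\label{FP}
\partial_tf_r+n\cdot\nabla_xf_r=\Delta_nf_r\ \text{ in }\Omega,\qquad f_r=0\ \text{ on }\{x_d=0,\ n_d>0\}.
\end{equation}
The initial datum $f_{in}$ is a finite nonnegative measure on $\Ob$, of mass $\|f_{in}\|$. Its restriction to $\Sigma_-$ is trapped from the start. For $d=2$, the densities $\rho_\pm$ of the trapped chains moving to the right and to the left are determined in \cite{JV} by
\begin{equation}\label{trap}
(\partial_t\pm\partial_{x_1})\rho_\pm=J_\pm,\qquad J_\pm(t,x_1)=\int_{n_2<0,\ \pm n_1>0}|n_2|\,f_r(t,x_1,0,n)\,dn .
\end{equation}
We take this model as given. The motion along the wall has no effect on $f_r$, so we need not specify it when $d\ge3$.

\subsection{Weak formulation}
Let $L=n\cdot\nabla_x+\Delta_n$.

\begin{definition}\label{weak}
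A bounded measurable family $f_r(t)$, $t>0$, of finite measures on $\Omega$ is a weak solution of \eqref{FP} if
\[
\int\phi(T)\,df_r(T)-\int\phi(0)\,df_{in}=\int_0^T\!\!\int(\partial_t+L)\phi\,df_r(t)\,dt
\]
for all $T>0$ and all $\phi\in C_c([0,T]\times\Ob)$ that vanish on $\Sigma_-$, are smooth off $\Sigma_0$, and have $(\partial_t+L)\phi$ bounded.
\end{definition}

For $d=2$ these test functions are admissible in \cite{JV}, and they annihilate the terms containing $\rho_\pm$. Hence the untrapped part of the solution of \cite{JV} satisfies Definition \ref{weak}.

\subsection{The adjoint problem and harmonic coordinates}
The operator $L$ generates the process $Z_t=(X_t,N_t)$, where $N$ is the Brownian motion on $\Sp$ with generator $\Delta_n$ and $X_t=x+\int_0^tN_s\,ds$. Superscripts denote components. Let $\tau$ be the first time $t\ge0$ at which $Z_t\in\Sigma_-$, and let
\[
P_tF(z)=\E_zF(Z_t),\qquad P_t^+F(z)=\E_z[F(Z_t);\tau>t].
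\]
A path started in $\Ob$ lies in $\Omega$ for $0<t<\tau$, because it can reach the wall only with $N^d\le0$. We set
\[
\kappa=\frac1{d-1},\qquad D=\frac1{d(d-1)},
\]
and define on $\Ob$
\begin{equation}\label{VBW}
V(z)=x_d+\kappa n_d-\kappa\,\E_zN^d_\tau,\quad B=\int_0^\infty P_s^+(n'V)\,ds,\quad W(z)=\Big(x'+\frac BV,\ V\Big),
\end{equation}
with $B/V=0$ on $\Sigma_-$. We show below that these functions are well defined and that $W(z)-x$ is bounded. The function $V$ solves the Milne problem: $LV=0$ in $\Omega$, $V=0$ on $\Sigma_-$, and $V-x_d$ is bounded. It is positive off $\Sigma_-$. Finally, let
\begin{gather*}
G_t(x)=(4\pi Dt)^{-d/2}e^{-|x|^2/(4Dt)},\qquad \lambda_t(z)=1\wedge\frac{V(z)}{\sqrt t},\\
\Gamma_t(a,\tilde a)=G_t(a-\tilde a)-G_t(a'-\tilde a',a_d+\tilde a_d).
\end{gather*}
Thus $\Gamma_t$ is the Dirichlet heat kernel of $D\Delta$ in the half-space.

\subsection{Main theorems}

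\begin{theorem}\label{thmA}
Let $d\ge2$. There is a kernel $p_t^+$ such that, for every $f_{in}$, the function $f_r(t,w)=\int p_t^+(z,w)f_{in}(dz)$ is the density of the unique weak solution of \eqref{FP}. For each $t_0>0$ there are $C,c>0$ such that
\begin{equation}\label{main}
\big|p_t^+(z,w)-\Gamma_t\big(W(z),W(\check w)\big)\big|\le\frac Ct\,\frac{\lambda_t(z)\lambda_t(\check w)}{t^{d/2}}\,e^{-c|x-y|^2/t}
\end{equation}
for all $t\ge t_0$, $z\in\Ob$ and $w\in\Omega$. The factor $C/t$ cannot be replaced by $o(1/t)$. Moreover,
\begin{equation}\label{two}
c\,e^{-C|x-y|^2/t}\,\lambda_t(z)\lambda_t(\check w)\le t^{d/2}p_t^+(z,w)\le C\,e^{-c|x-y|^2/t}\,\lambda_t(z)\lambda_t(\check w).
\end{equation}
The upper bound holds for $t\ge t_0$, and the lower bound for $t\ge C$ and $|x-y|\le t/C$.
\end{theorem}

Some restriction in the lower bound is necessary, since $p_t^+=0$ for $|x-y|>t$. For the second theorem, let
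\[
M(t)=\int_\Omega f_r(t,w)\,dw,\qquad \mathcal V=\int V\,df_{in}\in[0,\infty].
\]
The constants $C$ and those implicit in $O(\cdot)$ do not depend on $f_{in}$.

\begin{theorem}\label{thmB}
The solution of Theorem \ref{thmA} has the following properties.
\begin{enumerate}
\item (Optimal regularity) For $t>0$, $f_r$ is continuous on $\Ob$ and smooth on $\Ob\setminus\Sigma_0$. For $t\ge t_0$,
\[
|f_r(t,y',y_d,m)-f_r(t,y',\tilde y_d,\tilde m)|\le C\|f_{in}\|\big(|y_d-\tilde y_d|^{1/6}+|m-\tilde m|^{1/2}\big).
\]
If $\mathcal V>0$, then at any given point of $\Sigma_0$ neither exponent can be increased, for all large $t$.
\item (Untrapped mass) For $t\ge1$,
\begin{equation}\label{mass}
M(t)=\big(1+O(1/t)\big)\int\erf\Big(\frac{V(z)}{\sqrt{4Dt}}\Big)f_{in}(dz).
\end{equation}
In particular, $\sqrt{\pi Dt}\,M(t)\to\mathcal V$ as $t\to\infty$.
\item (Profile of the untrapped chains) If $\mathcal V<\infty$, then for $t\ge1$,
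\[
\sup_{w\in\Omega}\Big|\frac{t^{1+d/2}f_r(t,w)}{V(\check w)}-\frac{\mathcal V}D\,G_1\Big(\frac y{\sqrt t}\Big)\Big|\le C\int V(z)\Big(1\wedge\frac{1+|x|}{\sqrt t}\Big)f_{in}(dz),
\]
and the right-hand side tends to zero.
\item (Profile of the trapped chains) Let $d=2$. There are measures $\rho_\pm^\infty$ on $\R$ such that the solutions of \eqref{trap} satisfy, in total variation,
\[
\|\rho_\pm(t,\cdot\pm t)-\rho_\pm^\infty\|=\big(\tfrac12+O(1/t)\big)M(t)\qquad(t\to\infty).
\]
If $f_{in}$ has compact support, then $\rho_\pm^\infty$ has a density outside a compact set, and $r^{3/2}\rho_\pm^\infty(\mp r)\to\mathcal V/(2\sqrt{2\pi})$ as $r\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since \eqref{mass} is uniform in $f_{in}$, it covers both limits of the starting height $a$ raised in \cite{JV}. For $a\le1$ and an initial direction parallel to the wall, Lemma \ref{graze} gives $M(t)\asymp a^{1/6}t^{-1/2}$ for large $t$. For large $a$, Lemma \ref{milne} gives $V=a+\ell+\kappa n_d+O(e^{-ca})$, where $\ell$ is the Milne extrapolation length. We do not compute $V$ or $\ell$ in closed form.
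\end{remark}

\subsection{Main novelties and strategies}

\subsubsection{A method of images}
Odd reflection does not produce the kinetic boundary condition, an obstacle pointed out in \cite{BMM}. We reflect the exact whole-space kernel in the displaced plane $x_d=-\ell$ and add two boundary layers. The remaining defect is of third order and is localized at the wall. Boundary layer expansions are classical in diffusion limits \cite{BSS,BLP}, and harmonic coordinates come from homogenization \cite{AL}. The new point is that the single map $W$ absorbs both layers at both ends of the chain. Its tangential component is what allows the error $1/t$ in place of $t^{-1/2}$.

\subsubsection{Uniformity up to the boundary}
The solution vanishes at different rates on different parts of the wall. We treat all of them together by comparing the survival probability directly with $V$. The comparison uses a correlation inequality, in the way that Denisov, Sakhanenko and Wachtel \cite{DSW} use it for independent steps. It is available here because $N^d$ is a one-dimensional diffusion.

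\subsubsection{The endpoint exponent}
The value $1/6$ is the one expected from \cite{HLW,KW1,Ra}. To reach it on the sphere, we apply Langer's turning point transformation to the harmonic function of integrated Brownian motion \cite{GJW}. This leaves an error of order zero only, so no exponent is lost. The passage from pointwise bounds to H\"older bounds is a rescaling argument, as in \cite{HJV,JV}.

\subsection{Outline of the paper}
Section \ref{s:free} treats the whole space, and Section \ref{s:stat} constructs $W$. Section \ref{s:reg} contains the regularity theory, and Section \ref{s:dual} gives existence, uniqueness and the Gaussian upper bound. The image construction is carried out in Section \ref{s:image}. Theorems \ref{thmA} and \ref{thmB} are completed in Sections \ref{s:A} and \ref{s:B}.

Constants, including those in $\lesssim$ and $\asymp$, depend only on $d$, on a lower bound $t_0$ for $t$, and on the number of derivatives taken. We write
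\[
g_t^j(x)=t^{-(d+j)/2}e^{-c|x|^2/t},\qquad g_t=g_t^0,
\]
where $c>0$ may decrease from one occurrence to the next. With this convention, a shift of $x$ by $O(\sqrt t)$ does not affect a bound by $g_t^j(x)$.

\section{Dynamics in the whole space}\label{s:free}

In this section we expand the kernel $p_t(z,w)$ of $P_t$. We have $\Delta_n=\sum_{i<j}R_{ij}^2$, where $R_{ij}$ are the rotation fields. The brackets $[R_{ij},n\cdot\nabla_x]$ span the $x$-directions orthogonal to $n$, and $\sum[R_{ij},[R_{ij},n\cdot\nabla_x]]=-(d-1)n\cdot\nabla_x$. By H\"ormander's theorem \cite{Ho}, $p_t(z,w)$ is smooth in all variables for $t>0$. It is invariant under Euclidean isometries and vanishes for $|x-y|>t$. Put
\[
\bar p_t(x,w)=\int p_t((x,n),w)\,dn,\qquad \mathcal C=1+\kappa\,n\cdot\nabla_x+\frac D2\Big((n\cdot\nabla_x)^2-\frac1d\Delta_x\Big).
\]

\begin{lemma}\label{free}
For $t\ge t_0$ and $j\ge0$,
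\begin{align}
|\nabla_x^jp_t|&\lesssim g_t^j(x-y),\label{F1}\\
|\nabla_x^j(p_t-\mathcal C\bar p_t)|&\lesssim g_t^{j+3}(x-y),\label{F2}\\
\big|\nabla_x^j\big(\bar p_t-G_t(x-y+\kappa m)\big)\big|+|\nabla_x^j\partial_t\bar p_t|&\lesssim g_t^{j+2}(x-y).\label{F3}
\end{align}
\end{lemma}

\begin{proof}
We use Nagaev's spectral method \cite{Na}. The transform $\hat p_t=\int e^{ik\cdot(y-x)}p_t\,dy$ is entire in $k\in\mathbb C^d$. It is the kernel of $e^{t\mathcal H_k}$ on $L^2(\Sp)$, where $\mathcal H_k=\Delta_n+ik\cdot n$. For fixed $t$ and $|\operatorname{Im}k|\le1$, it decays faster than any power of $|k|$, uniformly in $n$ and $m$. We denote such decay by $O(\langle k\rangle^{-\infty})$.

Let $|k|\le2\delta$ with $\delta$ small. By analytic perturbation theory \cite{Ka}, $\mathcal H_k$ has a simple eigenvalue $\mu(k)$ near $0$, and the rest of the semigroup has norm $O(e^{-ct})$. Let $\chi_k$ be the eigenfunction with $\int\chi_k=1$. It is analytic in $k$ with values in $C(\Sp)$, since $\chi_k=e^{-\mu}e^{\mathcal H_k}\chi_k$. As $\mathcal H_k$ is symmetric for the bilinear pairing, the eigenprojection has kernel $\chi_k(n)\chi_k(m)/\int\chi_k^2$. The symmetry $n\mapsto-n$ shows that $\mu$ is even. The eigenvalues of $-\Delta_n$ on spherical harmonics of degrees $1$ and $2$ are $d-1$ and $2d$. Solving $\mathcal H_k\chi_k=\mu\chi_k$ order by order therefore gives
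\begin{gather*}
\mu(k)=-Dk\cdot k+O(|k|^4),\\
\chi_k(n)=1+i\kappa k\cdot n-\frac D2\Big((k\cdot n)^2-\frac{k\cdot k}d\Big)+O(|k|^3).
\end{gather*}

For real $k\ne0$ we have $\|e^{\mathcal H_k}\|<1$. Otherwise this compact contraction would preserve the norm of some $u\ne0$. Since $\frac d{dt}\|e^{t\mathcal H_k}u\|^2=-2\|\nabla_ne^{t\mathcal H_k}u\|^2$, the function $e^{t\mathcal H_k}u$ would be nonzero and independent of $n$ for $0<t<1$, which contradicts its equation. The norm $\|e^{\mathcal H_k}\|$ is continuous in $k$ and tends to zero at infinity in the strip. So it is at most $e^{-c}$ when $|\operatorname{Re}k|\ge\delta$ and $|\operatorname{Im}k|\le\varepsilon$, for some $\varepsilon\in(0,\delta/2)$. We turn these operator bounds into kernel bounds by splitting off a factor $e^{t_0\mathcal H_k/3}$ on each side. For $|\operatorname{Im}k|\le\varepsilon$ this yields
\[
\hat p_t=\mathbf 1_{\{|\operatorname{Re}k|\le\delta\}}\,e^{t\mu(k)}\frac{\chi_k(n)\chi_k(m)}{\int\chi_k^2}+O(e^{-ct}\langle k\rangle^{-\infty}).
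\]

Let $|x-y|\le t$, and invert the transform along $\R^d+i\eta$ with $\eta=\varepsilon(x-y)/t$. There $|e^{ik\cdot(x-y)}|=e^{-\varepsilon|x-y|^2/t}$. For $|\operatorname{Re}k|\le\delta$ we also have
\[
|e^{t\mu(k)}|\le\mathfrak e:=e^{-Dt|\operatorname{Re}k|^2/2+2Dt|\eta|^2}.
\]
Hence a term bounded by $|k|^j\mathfrak e$ contributes $O(g_t^j(x-y))$, and the remainder contributes $O(g_t^j(x-y))$ for every $j$. Since $\nabla_x$ acts as multiplication by $ik$, we obtain \eqref{F1}. Averaging in $n$ replaces $\chi_k(n)$ by $1$, and the symbol of $\mathcal C$ is $\chi_k(n)+O(|k|^3)$. This gives \eqref{F2}.

The transform of $G_t(x-y+\kappa m)$ is $e^{-Dtk\cdot k+i\kappa k\cdot m}$. Up to a remainder as above, it differs from that of $\bar p_t$ by $O((|k|^2+t|k|^4)\mathfrak e)$. This bounds the first term in \eqref{F3}. For the second, apply \eqref{F1} and \eqref{F2} to $\partial_t\bar p_t=\int n\cdot\nabla_x(p_t-\bar p_t)\,dn$.

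If $|x-y|>t$, only the term $G_t$ is present, and any power of $t$ is gained by decreasing $c$.
\end{proof}

\section{The stationary adjoint problem}\label{s:stat}

We now study the functions in \eqref{VBW}.

\subsection{A correlation inequality}

\begin{lemma}\label{fkg}
Let $F\ge0$ be continuous on $\R^2$ and nondecreasing in each variable. Then for $z\in\Ob$,
\[
\E_z[F(X_t^d,N_t^d);\tau>t]\ge\PP_z(\tau>t)\,\E_zF(X_t^d,N_t^d).
\]
\end{lemma}

\begin{proof}
By rotational symmetry, $N^d$ is a strong Markov process on $[-1,1]$ with continuous paths. Two copies that move together after meeting remain ordered, so its transition laws are stochastically increasing in the starting point. By means of quantile functions, the values $N^d_{jt/k}$, $1\le j\le k$, can thus be realized as nondecreasing functions of $k$ independent uniform variables. Harris' inequality \cite{Ha} states that bounded nondecreasing functions of independent real variables have nonnegative covariance. Interpolating linearly and letting $k\to\infty$, we get the same for bounded continuous nondecreasing functionals of $(N_s^d)_{s\le t}$.

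The variable $F(X_t^d,N_t^d)$ is such a functional, and so is $1\wedge(l\min_{[\varepsilon,t]}X^d)_+$. For $z\notin\Sigma_-$, the latter tends to $\mathbf 1_{\{\tau>t\}}$ as $l\to\infty$ and then $\varepsilon\to0$. For $z\in\Sigma_-$ both sides of the inequality vanish.
\end{proof}

\subsection{The Milne problem}

\begin{lemma}\label{milne}
For $z\in\Ob$, $\tau$ is almost surely finite and $V(Z_{t\wedge\tau})$ is a martingale. The function $V$ depends only on $(x_d,n_d)$, vanishes on $\Sigma_-$, and has a positive lower bound on each compact subset of $\Ob\setminus\Sigma_-$. Moreover,
\begin{equation}\label{surv}
(x_d-1)_+\le V\le x_d+2,\qquad \PP_z(\tau>t)\lesssim\lambda_t(z)\quad(t\ge t_0).
\end{equation}
There is $\ell\in[0,\kappa]$ such that
\begin{equation}\label{layer1}
b:=V-(x_d+\ell+\kappa n_d)=O(e^{-cx_d}).
\end{equation}
\end{lemma}

\begin{proof}
The process $Y_t=X_t^d+\kappa N_t^d$ is a martingale. Its bracket $2\kappa^2\int_0^t(1-(N_s^d)^2)\,ds$ tends to infinity by ergodicity. Since $Y_{t\wedge\tau}\ge-\kappa$, the stopped martingale converges, and so $\tau<\infty$.

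Let $b_0(z)=-\kappa\E_zN_\tau^d\in[0,\kappa]$. By symmetry it depends only on $(x_d,n_d)$, and by the Markov property $b_0(Z_{t\wedge\tau})$ is a martingale. So is $V(Z_{t\wedge\tau})$. Clearly $V=0$ on $\Sigma_-$, and hence $P_t^+V=V$. Optional stopping gives $V=\lim_{t\to\infty}\E_z[Y_t;\tau>t]\ge0$. Thus $(x_d+\kappa n_d)_+\le V\le x_d+2$, and Lemma \ref{fkg} yields
\[
V(z)\ge\E_z[(Y_t)_+;\tau>t]\ge\PP_z(\tau>t)\,\E_{(0,n)}(Y_t)_+ .
\]
By Lemma \ref{free}, the last expectation is at least $c\sqrt t$ for large $t$. It is nondecreasing in $t$. At $t=t_0$ it is continuous in $n$, and it is positive because the law of $N$ has full support among the paths starting at $n$. This proves \eqref{surv}. On a compact subset of $\Ob\setminus\Sigma_-$ we have $\PP_z(\tau>t_0)\ge1/2$ for small $t_0$, which gives the positive lower bound.

For \eqref{layer1} we use the usual energy argument for Milne problems, cf.\ \cite{BSS}. Write $r=x_d$. Since $b_0=P_sb_0$ on $\{r>s\}$, the function $b_0$ is smooth in $\Omega$, and $n_d\partial_rb_0=-\Delta_nb_0$. Integration over $\Sp$ gives
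\[
\frac d{dr}\int n_db_0=0,\qquad\frac d{dr}\int n_d^2b_0=(d-1)\int n_db_0 .
\]
As $b_0$ is bounded, $\int n_db_0=0$, and $\ell:=d\int n_d^2b_0$ is a constant in $[0,\kappa]$. Let $I(r)=-\int n_db_0^2$. Then also $I=-\int n_d(b_0-\int b_0)^2$, so Poincar\'e's inequality gives
\[
I'=-2\|\nabla_nb_0\|_{L^2}^2\le-2(d-1)|I|.
\]
Since $I$ is bounded, it follows that $0\le I\lesssim e^{-2(d-1)r}$. The number $\ell$ is an average of $b_0$ with a bounded weight, so $\|b_0-\ell\|_{L^2}\lesssim\|\nabla_nb_0\|_{L^2}$. Therefore $b=b_0-\ell$ satisfies $\int_r^\infty\|b\|_{L^2}^2\lesssim I(r)$. Finally, $b=P_1b$ on $\{r>1\}$, and $p_1$ is bounded and has range $1$. This gives the pointwise bound.
\end{proof}

\subsection{The tangential corrector}
From now on we write $\hat x=x+\ell e_d$.

\begin{lemma}\label{tang}
We have $|B|\lesssim V$ and
\begin{equation}\label{layer2}
\bb:=B-\big(\kappa(x_d+\ell)+Dn_d\big)n'=O(e^{-cx_d}).
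\end{equation}
The processes $B(Z_t)+\int_0^tN'_sV(Z_s)\,ds$ and $\bb(Z_t)+\int_0^tN_s'b(Z_s)\,ds$, stopped at $\tau$, are martingales. Furthermore,
\begin{equation}\label{Wasy}
W(z)=\hat x+\kappa n+O\big((1+x_d)^{-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $i<d$ and let $\sigma_i$ be the first zero of $N^i$. Then $\PP_z(\sigma_i>s)\lesssim e^{-cs}$, uniformly in $z$. If $F(x_d,n)$ is odd in $n_i$, so is $P_s^+F$, which therefore vanishes on $\{n_i=0\}$. The strong Markov property gives
\begin{equation}\label{odd}
P_s^+F(z)=\E_z[F(Z_s);\ \tau\wedge\sigma_i>s].
\end{equation}
For $s\le1$ we have $|P_s^+(n_iV)|\le V$. For $s\ge1$, \eqref{odd} and \eqref{surv} give
\[
|P_s^+(n_iV)(z)|\lesssim(1+x_d+s)\,\PP_z(\tau>1)\,e^{-cs}\lesssim V(z)e^{-cs/2}.
\]
Hence $|B|\lesssim V$. Also $P_t^+B=B-\int_0^tP_s^+(n'V)\,ds$, which is the first martingale property. The second follows by subtraction, since $2dD=2\kappa$ implies
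\[
L\big[(\kappa(x_d+\ell)+Dn_d)n'\big]=-(x_d+\ell+\kappa n_d)\,n'.
\]

Now take $s=x_d/2$ in the identity $\bb_i=P_s^+\bb_i+\int_0^sP_u^+(n_ib)\,du$. The function $\bb_i$ is odd in $n_i$ and is $O(1+x_d)$, so the first term is $O(e^{-cx_d})$ by \eqref{odd}. The second term is $O(e^{-cx_d})$ by \eqref{layer1}, because $X_u^d\ge x_d/2$. This proves \eqref{layer2}.

Lastly, $W-\hat x-\kappa n=((B-\kappa n'V)/V,\ b)$. Here $B-\kappa n'V$ is $O(V)$, and it is bounded by \eqref{layer1} and \eqref{layer2}. This gives \eqref{Wasy}.
\end{proof}

\section{Hypoellipticity and H\"older continuity near the singular boundary}\label{s:reg}

In this section we find the order of vanishing of $V$ at $\Sigma_0$ and deduce the regularity of $P_t^+$. Let $\varrho(z)=(x_d)_+^{1/3}+|n_d|$.

\subsection{Construction of barriers}
We use the following fact from \cite[Lemma 2.1]{GJW}, after a constant rescaling of $r$. The equation $\eta H_r+H_{\eta\eta}=0$ in $\{r>0\}$ has a solution $H=r^{1/6}\mathfrak g(\eta/r^{1/3})$, where $\mathfrak g$ is smooth and positive, $\mathfrak g(s)\sim\sqrt s$ as $s\to\infty$, and $\mathfrak g(s)\to0$ as $s\to-\infty$. In particular, $H$ is continuous up to $r=0$ and $H(0,\eta)=0$ for $\eta\le0$. Also $H\lesssim(r^{1/3}+|\eta|)^{1/2}$, and the reverse inequality holds for $\eta\ge0$.

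\begin{lemma}\label{graze}
For $0\le x_d\le1$ we have $V\lesssim\varrho^{1/2}$. If also $n_d\ge0$, then $V\gtrsim\varrho^{1/2}$.
\end{lemma}

\begin{proof}
Write $r=x_d$ and $n_d=\sin\theta$. By Lemma \ref{milne} we may assume that $\varrho(z)$ is small and $z\notin\Sigma_-$. We work in the box $Q=\{0\le r<1/2,\ |\theta|<1\}$. On functions of $(r,\theta)$,
\[
L=\sin\theta\,\partial_r+\partial_\theta^2-(d-2)\tan\theta\,\partial_\theta .
\]
Define
\[
\eta(\theta)=\theta\Big(\frac32\int_0^1\sqrt{\frac{\sin s\theta}\theta}\,ds\Big)^{2/3},\qquad\mathfrak a=(\eta'\cos^{d-2}\theta)^{-1/2},\qquad\Theta=\mathfrak a(\theta)H(r,\eta(\theta)).
\]
The function $\eta$ is smooth, with $\eta'>0$ and $\eta(\eta')^2=\sin\theta$. Therefore
\begin{align*}
L\Theta&=\mathfrak a(\eta')^2(\eta H_r+H_{\eta\eta})+\big(2\mathfrak a'\eta'+\mathfrak a\eta''-(d-2)\mathfrak a\eta'\tan\theta\big)H_\eta+(L\mathfrak a)H\\
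&=(L\mathfrak a)H,
\end{align*}
and so $|L\Theta|\le C_0\Theta$ in $Q\cap\{r>0\}$. We also use
\[
h=r-\int_0^\theta\cos^{2-d}u\int_0^u\sin v\,\cos^{d-2}v\,dv\,du .
\]
On $\overline Q$ it satisfies $Lh=0$ and $|h|\lesssim\varrho^3$, and $h\gtrsim\varrho^3$ where $\theta\le0$.

Let $\sigma$ be the first time at which $r=1/2$ or $|\theta|=1$, and let $S=\sigma\wedge\tau\wedge1$. It\^o's formula applies on $(0,S)$, where $r>0$, and $\Theta$ is continuous on $\overline Q$. Thus $e^{\mp C_0t}\Theta(Z_t)$, stopped at $S$, are a bounded supermartingale and a bounded submartingale. We obtain
\begin{equation}\label{stop}
\E_z\Theta(Z_S)\asymp\Theta(z),\qquad\E_zh(Z_S)=h(z).
\end{equation}

For large $C_1$ we have $h+C_1\Theta\gtrsim\varrho^3$ on all of $\overline Q$. So \eqref{stop} implies $\PP_z(S=\sigma)\lesssim\varrho(z)^{1/2}$. The variable $(X_1^d-1/2)_+$ is at most $1$, has expectation at least $c$, and vanishes unless $\sigma\le1$. By Lemma \ref{fkg},
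\[
V(z)=P_1^+V(z)\lesssim\PP_z(\tau>1)\lesssim\PP_z(\sigma\le1<\tau)\lesssim\varrho(z)^{1/2}.
\]

For the lower bound, let $\mathcal A=\{S<\tau,\ \theta_S>-1\}$ and $\mathcal A'=\{\theta_S=-1\}$. Outside these events $Z_S\in\Sigma_-$, where $\Theta=0$ and $h\ge0$. On $\mathcal A$, either $\tau>1$, or $Z_S$ lies in $\{r=1/2\}\cup\{\theta=1\}$, where $V\ge c$. Hence $\PP_z(\mathcal A)\lesssim V(z)$ by Lemma \ref{milne}. By \eqref{stop}, $h(z)\ge c\,\PP_z(\mathcal A')-C\,\PP_z(\mathcal A)$, and therefore
\[
\Theta(z)\lesssim\PP_z(\mathcal A)+\PP_z(\mathcal A')\lesssim V(z)+\varrho(z)^3 .
\]
For $\theta\ge0$ we have $\Theta\gtrsim\varrho^{1/2}$, and the last term is absorbed when $\varrho$ is small.
\end{proof}

\subsection{Regularity for the adjoint problem}
We need H\"ormander's theorem in its quantitative form; see \cite{Ho} and \cite[Chapter 5]{BB}. Suppose that smooth vector fields $\mathsf X_0,\dots,\mathsf X_q$ and their brackets up to a fixed length span the tangent space on a closed ball. Then every bounded distributional solution of $(\mathsf X_0+\sum_{j\ge1}\mathsf X_j^2)U=0$ is smooth inside, and $|\nabla U|\le C\sup|U|$ at the center. The constant is uniform over families of fields that are bounded in $C^\infty$ and span uniformly.

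\begin{proposition}\label{holder}
Let $F$ be measurable on $\Omega$ with $|F|\le1$, and let $u(t,z)=P_t^+F(z)$. For $t>0$, $u$ is continuous on $\Ob$, and it is a smooth solution of $\partial_tu=Lu$ on $\Ob\setminus\Sigma_0$. For $t\ge t_0$,
\[
|u(t,x',x_d,n)-u(t,x',\tilde x_d,\tilde n)|\lesssim|x_d-\tilde x_d|^{1/6}+|n-\tilde n|^{1/2}.
\]
\end{proposition}

\begin{proof}
For paths started in $\Ob$, $\tau$ is the exit time from the open set $\mathcal O=\{x_d>0\}\cup\{n_d>0\}$. We use this description to define $\tau$ and $u$ on all of $\R^d\times\Sp$, extending $F$ by zero. Then $u=0$ off $\mathcal O$, so
\[
|u(t+s,z)-P_s[u(t)](z)|\le\PP_z(\tau\le s,\ Z_s\in\mathcal O).
\]
This event is impossible if $x_d>s$, or if $N^d$ has no zero in $[0,s]$. Its probability is therefore $o(s)$, locally uniformly on $\mathcal R=\{x_d>0\}\cup\{n_d\ne0\}$. Since $P_s[u(t)](z)$ is continuous in $(s,z)$ for $s>0$, it follows that $u$ is continuous on $(0,\infty)\times\mathcal R$. Testing the estimate against a smooth function and dividing by $s$ shows that $\partial_tu=Lu$ there in distributions. Hence $u$ is smooth on $(0,\infty)\times\mathcal R$, and $\mathcal R\supset\Ob\setminus\Sigma_0$.

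The probability $\PP_z(\tau>t)$ is nondecreasing in $x_d$. So \eqref{surv} and Lemma \ref{graze} give
\begin{equation}\label{ub}
|u|\lesssim\varrho^{1/2}\quad\text{on }[t_0/2,\infty)\times\R^d\times\Sp .
\end{equation}
In particular $u$ is continuous at $\Sigma_0$.

Fix $t_1\ge t_0$ and a point of $\Ob$ at which $\varepsilon:=\varrho>0$ is small. By symmetry we may assume that it has $x'=0$ and that its $n'$ is a positive multiple of $e_1$. With $v=(v_2,\dots,v_d)$, we substitute
\begin{gather*}
t=t_1+\varepsilon^2s,\qquad n=\big(\sqrt{1-\varepsilon^2|v|^2},\ \varepsilon v\big),\\
x=(-\varepsilon^2s+\varepsilon^4\xi_1,\ \varepsilon^3\xi_2,\dots,\varepsilon^3\xi_d).
\end{gather*}
Then $U(s,\xi,v)=\varepsilon^{-1/2}u$ solves
\begin{multline*}
\partial_sU=-\frac{|v|^2}{1+\sqrt{1-\varepsilon^2|v|^2}}\,\partial_{\xi_1}U+\sum_{i\ge2}v_i\partial_{\xi_i}U\\
+\sum_{i,j\ge2}(\delta_{ij}-\varepsilon^2v_iv_j)\partial_{v_i}\partial_{v_j}U-(d-1)\varepsilon^2v\cdot\nabla_vU .
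\end{multline*}
Taking the square root of the diffusion matrix puts this in H\"ormander's form, with fields that are smooth in $\varepsilon$ up to $\varepsilon=0$. At $\varepsilon=0$ the fields are $\partial_{v_i}$ and the drift. Their brackets include $\partial_{\xi_i}-v_i\partial_{\xi_1}$ and $-\partial_{\xi_1}$, so the family spans uniformly for small $\varepsilon$.

The chosen point has $\xi_d^{1/3}+|v_d|=1$. The ball of radius $1/10$ around it therefore corresponds to a subset of $\mathcal R$, and $|U|\lesssim1$ there by \eqref{ub}. Thus $|\nabla U|\lesssim1$ at the center. Where $\varrho$ is not small, we apply H\"ormander's estimate without rescaling. Altogether,
\[
|\partial_{x_d}u|\lesssim1+\varrho^{-5/2},\qquad|\nabla_nu|\lesssim1+\varrho^{-1/2}\qquad\text{on }\Ob\setminus\Sigma_0 .
\]
Since $\varrho^{-5/2}\le x_d^{-5/6}$ and $|u|\le1$, the first bound gives the exponent $1/6$. Next let $\delta$ be the geodesic distance from $n$ to $\tilde n$. If $\varrho(x,n)\le2\delta$, both values of $u$ are $O(\delta^{1/2})$ by \eqref{ub}. Otherwise $\varrho\ge\delta$ along the geodesic, and the second bound gives $O(\delta^{1/2})$.
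\end{proof}

\section{A unique weak solution by duality}\label{s:dual}

For $z\in\Ob$ and $w\in\Omega$ we define
\[
p_t^+(z,w)=p_t(z,w)-\E_z[p_{t-\tau}(Z_\tau,w);\tau<t].
\]
The integrand vanishes for $t-\tau<y_d$, so $p_t^+$ is continuous in $w$. By the strong Markov property, it is the kernel of $P_t^+$. Hence $0\le p_t^+\le p_t$ and $p_{t+s}^+(\cdot,w)=P_s^+p_t^+(\cdot,w)$. For $s<x_d$ we may replace $P_s^+$ by $P_s$, so $p_t^+$ is continuous on $\Omega\times\Omega$.

If $Z_0$ is distributed according to $dx\,dn$, then $(\check Z_{t-s})_{s\le t}$ has the same distribution as $(Z_s)_{s\le t}$. This reversal preserves the event that the path stays in $\Omega$. Therefore
\begin{equation}\label{sym}
p_t^+(z,w)=p_t^+(\check w,\check z),\qquad z,w\in\Omega .
\end{equation}

\begin{proposition}\label{wp}
The function $f_r(t,w)=\int p_t^+(z,w)f_{in}(dz)$ is the unique weak solution. It has the continuity, the smoothness and the H\"older bound stated in Theorem \ref{thmB}(1).
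\end{proposition}

\begin{proof}
Let $\phi$ be a test function. It\^o's formula applies to $\phi(t,Z_t)$ for $t<\tau$, and $\phi$ is continuous and vanishes on $\Sigma_-$. Taking expectations at time $T\wedge\tau$ gives the identity in Definition \ref{weak}.

For uniqueness, let $F\in C_c^\infty(\Omega)$ and $\phi(t)=P_{T-t}^+F$. When $T-t$ is less than the distance from the support of $F$ to the wall, $\phi=P_{T-t}F$ is smooth on $\Ob$. By Proposition \ref{holder} and the finite speed of propagation, $\phi$ is a test function with $(\partial_t+L)\phi=0$. Every weak solution thus satisfies $\int F\,df_r(T)=\int P_T^+F\,df_{in}$.

Finally, fix $s>0$ and put $F(\zeta)=f_r(s,\check\zeta)$, so that $0\le F\le\|f_{in}\|\sup p_s$. By \eqref{sym}, $f_r(t,w)=P_{t-s}^+F(\check w)$ for $t>s$, and Proposition \ref{holder} applies.
\end{proof}

The next lemma is the upper bound in \eqref{two}. The division of the path into three parts is a standard device; see \cite{DW}.

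\begin{lemma}\label{upper}
For $t\ge t_0$ we have $p_t^+(z,w)\lesssim\lambda_t(z)\lambda_t(\check w)g_t(x-y)$.
\end{lemma}

\begin{proof}
Let $t_j=2^{-j}t$, and choose $j_*$ with $t_{j_*}\in[t_0,2t_0)$. Then $|X_{t_{j_*}}-x|\le2t_0$. For large $R$, the event $|X_t-x|>R\sqrt t$ thus forces $|X_{t_j}-X_{t_{j+1}}|>c2^{-j/4}R\sqrt t$ for some $j<j_*$. By the Markov property at $t_{j+1}$, \eqref{surv} and \eqref{F1},
\[
\PP_z(\tau>t,\ |X_t-x|>R\sqrt t)\lesssim\sum_{j\ge0}2^{j/2}\lambda_t(z)e^{-cR^22^{j/2}}\lesssim\lambda_t(z)e^{-cR^2}.
\]
Together with \eqref{surv}, this gives $\E_z[e^{c|X_t-x|^2/t};\tau>t]\lesssim\lambda_t(z)$ for small $c$. Now
\[
p_{3t}^+(z,w)\lesssim\iint p_t^+(z,\zeta)\,g_t(\xi-\tilde\xi)\,p_t^+(\tilde\zeta,w)\,d\zeta\,d\tilde\zeta .
\]
Insert $|\xi-\tilde\xi|^2\ge\frac13|x-y|^2-|x-\xi|^2-|y-\tilde\xi|^2$, and apply the exponential moment bound at both ends, using \eqref{sym}. Since $t_0$ is arbitrary, the lemma follows.
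\end{proof}

\section{The method of images with boundary layers}\label{s:image}

In this section we prove a first version of \eqref{main}, with a weaker weight. Let
\[
A_t(z,w)=\Gamma_t(W(z),W(\check w)),\qquad E_t=p_t^+-A_t,\qquad\Lambda_t(x)=1\wedge\frac{1+x_d}{\sqrt t}.
\]
Both $A_t$ and $E_t$ have the symmetry \eqref{sym}. For $t\ge1$ we have $\lambda_t(z)\lesssim\Lambda_t(x)$ and $t^{-1/2}\le\Lambda_t(x)$.

We shall often use the following bounds. For $a_d,\tilde a_d\ge-1$, any derivative of $\Gamma_t(a,\tilde a)$ of order $j$ in $(a,\tilde a)$ is $O(g_t^j(a-\tilde a))$. If its order in $a_d$ is even, then it is odd in $a_d$, and the bound improves by the factor $1\wedge|a_d|/\sqrt t$. The same holds for $\tilde a_d$, and the two factors can be gained together. In particular,
\begin{equation}\label{Aup}
0\le A_t(z,w)\lesssim\lambda_t(z)\lambda_t(\check w)g_t(x-y).
\end{equation}
Also, if $x_d,y_d\ge0$ and $|x-y|\le t$, then
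\begin{equation}\label{elem}
(e^{-cx_d^2/t}+e^{-cx_d})\,e^{-cy_d^2/t}\le2e^{-c(x_d-y_d)^2/t},
\end{equation}
as one sees by considering $x_d\le y_d$ and $x_d>y_d$ separately.

\begin{proposition}\label{onesided}
For $t\ge2$, $z\in\Ob$ and $w\in\Omega$,
\begin{equation}\label{target}
|E_t(z,w)|\lesssim\frac{\Lambda_t(x)}{\Lambda_t(y)}\,g_t^2(x-y).
\end{equation}
\end{proposition}

If $|x-y|>t$, then $p_t^+=0$ and \eqref{target} follows from \eqref{Aup} by decreasing $c$. So let $|x-y|\le t$ and $t\ge2$ for the rest of the section. The right-hand side of \eqref{target} dominates each of
\[
g_t^3(x-y),\qquad\Lambda_t(x)g_t^2(x-y),\qquad\frac{\Lambda_t(x)}{1+y_d}\,g_t^1(x-y).
\]
The proposition is therefore a consequence of Lemmas \ref{duh} and \ref{taylor} below.

\subsection{Construction of an approximate solution}
Fix $w\in\Omega$, and let $w^*=(y',-2\ell-y_d,m',-m_d)$ be its mirror image in the plane $\{x_d=-\ell\}$. Put
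\begin{gather*}
q_t(z)=p_t(z,w)-p_t(z,w^*),\qquad\varphi_t(x)=\int q_t(x,n)\,dn,\\
\psi_t(x')=\partial_{x_d}\varphi_t(x',-\ell).
\end{gather*}
The function $\varphi_t$ is odd with respect to that plane. Points above the plane are closer to $y$ than to its image. So for $x_d\ge-\ell$, the bounds of Lemma \ref{free} hold for both terms of $q_t$ with $g_t^j(x-y)$ on the right. Our approximate solution is
\[
K_t(z)=q_t(z)+b(z)\psi_t(x')+\bb(z)\cdot\nabla'\psi_t(x').
\]

\begin{lemma}\label{duh}
We have
\[
|p_t^+(z,w)-K_t(z)|\lesssim g_t^3(x-y)+\frac{\Lambda_t(x)}{(1+y_d)^{2}}\,g_t^1(x-y).
\]
\end{lemma}

\begin{proof}
For $s\ge1$ and $\zeta\in\Ob$, let $u_s=p_s^+(\cdot,w)-K_s$ and
\[
R_s(\zeta)=e^{-c\xi_d}\,g_s^3\big((\xi',0)-y\big).
\]
We show that the boundary values, the initial values and the source term of $u$ are all $O(R)$.

\emph{Boundary values.} By \eqref{F2}, $q_s=\mathcal C\varphi_s+O(g_s^3)$. The functions $\varphi_s$ and $\partial_d^2\varphi_s$ vanish on $\{\xi_d=-\ell\}$. Taylor's formula from that plane gives, at $\xi_d=0$,
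\[
q_s=(\ell+\kappa\nu_d)\psi_s+(\kappa\ell+D\nu_d)\,\nu'\cdot\nabla'\psi_s+O(R_s).
\]
By the definitions of $b$ and $\bb$, this means that $K_s=V\psi_s+B\cdot\nabla'\psi_s+O(R_s)$ at $\xi_d=0$. Since $V$, $B$ and $p_s^+(\cdot,w)$ vanish on $\Sigma_-$, we get $u_s=O(R_s)$ on $\Sigma_-$.

\emph{Initial values.} The function $p_1^+(\cdot,w)-q_1$ is bounded, and it vanishes unless $\xi_d\le1$ and $|\xi-y|\le1$. With \eqref{layer1} and \eqref{layer2}, this gives $u_1=O(R_1)$.

\emph{Source term.} Stop all processes at $S=\tau\wedge(t-1)$. Then $p_{t-s}^+(Z_s,w)$, $q_{t-s}(Z_s)$ and $b(Z_s)$ are bounded martingales in $s$, while $\bb(Z_s)$ has drift $-N_s'b(Z_s)$. The process $\psi_{t-s}(X_s')$ is differentiable in $s$. By the product rule, the drift of $K_{t-s}(Z_s)$ is the value at $(t-s,Z_s)$ of
\[
b\,(\nu'\cdot\nabla'-\partial_t)\psi-b\,\nu'\cdot\nabla'\psi+\bb\cdot(\nu'\cdot\nabla'-\partial_t)\nabla'\psi .
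\]
The terms $b\,\nu'\cdot\nabla'\psi$ cancel. The rest is $O(R_{t-s})$ by \eqref{F1}, \eqref{F3}, \eqref{layer1} and \eqref{layer2}.

Consequently,
\[
|u_t(z)|\lesssim\E_zR_{t-S}(Z_S)+\E_z\int_0^SR_{t-s}(Z_s)\,ds .
\]
Since $X$ has unit speed, $R_{t-s}(Z_s)\lesssim R_{t-\tilde s}(Z_{\tilde s})$, with a smaller $c$ on the right, whenever $s,\tilde s\in[0,S]$ and $|s-\tilde s|\le1$. So the first term can be absorbed in the integral when $S\ge1$, and the contribution of all times in $[0,1]$ is $O(R_t(z))$. We arrive at
\[
|u_t(z)|\lesssim R_t(z)+\int_1^{t-1}P_s^+R_{t-s}(z)\,ds .
\]

By \eqref{elem}, $R_t(z)\lesssim g_t^3(x-y)$. Splitting at $\xi_d=x_d/2$ shows that
\[
\int_0^\infty(1+\xi_d)e^{-c(x_d-\xi_d)^2/s-c\xi_d}\,d\xi_d\lesssim e^{-cx_d^2/s}+e^{-cx_d}.
\]
Hence Lemma \ref{upper} and a Gaussian convolution in $\xi'$ give
\[
P_s^+R_{t-s}(z)\lesssim\frac{e^{-c|x'-y'|^2/t}}{t^{(d-1)/2}}\,\Xi(s),\qquad\Xi(s)=\frac{\Lambda_s(x)}s\big(e^{-cx_d^2/s}+e^{-cx_d}\big)\frac{e^{-cy_d^2/(t-s)}}{(t-s)^2}.
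\]
After halving $c$ in $\Xi$ and using \eqref{elem}, the right-hand side is at most $C\sqrt t\,g_t(x-y)\,\Xi(s)$. The lemma now follows from
\begin{align*}
\int_1^{t/2}\Xi\,ds&\lesssim\frac1{t^2}\int_1^\infty\frac{1+x_d}{s^{3/2}}\big(e^{-cx_d^2/s}+e^{-cx_d}\big)ds\lesssim\frac1{t^2},\\
\int_{t/2}^{t-1}\Xi\,ds&\lesssim\frac{\Lambda_t(x)}t\int_1^\infty\frac{e^{-cy_d^2/s}}{s^2}\,ds\lesssim\frac{\Lambda_t(x)}{t(1+y_d)^2}.\qedhere
\end{align*}
\end{proof}

\subsection{Passing to harmonic coordinates}

\begin{lemma}\label{taylor}
We have
\[
|K_t(z)-A_t(z,w)|\lesssim\Lambda_t(x)g_t^2(x-y)+\frac{\Lambda_t(x)}{1+y_d}\,g_t^1(x-y).
\]
\end{lemma}

\begin{proof}
We omit the argument $x-y$, and write $\approx$ for equality up to $O(\Lambda_t(x)g_t^2)$. Note that $g_t^3\approx0$. Let $F(a)=\Gamma_t(a,\hat y-\kappa m)$ and $\Psi(x')=\partial_dF(x',0)$.

By \eqref{F3}, the derivatives of order $j$ of $\varphi_t(x)-F(\hat x)$ are $O(g_t^{j+2})$ for $x_d\ge-\ell$. This difference vanishes at $x_d=-\ell$, so $\varphi_t(x)\approx F(\hat x)$. Using \eqref{F2}, and \eqref{elem} for the layer terms, we find
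\begin{equation}\label{KF}
K_t(z)\approx\mathcal CF(\hat x)+b\Psi+\bb\cdot\nabla'\Psi .
\end{equation}
We claim that $K_t(z)\approx F(W(z))$.

Suppose first that $1+x_d\ge\sqrt t$, so that $\Lambda_t(x)=1$. Then the layer terms and all second derivatives of $F$ are negligible. By \eqref{Wasy}, $W=\hat x+\kappa n+O(t^{-1/2})$. Both sides of the claim are therefore $\approx F(\hat x)+\kappa n\cdot\nabla F(\hat x)$.

Suppose next that $1+x_d\le\sqrt t$, so that $(1+x_d)g_t^3\approx0$. Put $r=x_d+\ell$ and $\beta=B/V$. Since $F$ is odd in its last variable, at $\hat x$ we have
\begin{gather*}
(\nabla')^2F\approx0,\qquad\partial_d^2F\approx0,\qquad\nabla'\partial_dF\approx\nabla'\Psi,\\
\nabla'F=r\nabla'\Psi+O(r^2g_t^3),\qquad\partial_dF=\Psi+O(r^2g_t^3).
\end{gather*}
The vector $W-\hat x=(\beta,\kappa n_d+b)$ is bounded. By \eqref{Wasy}, $\beta-\kappa n'$ and $b$ are $O((1+x_d)^{-1})$. A Taylor expansion of second order gives
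\begin{align*}
F(W)-\mathcal CF(\hat x)&\approx(\beta-\kappa n')\cdot\nabla'F+b\,\partial_dF+\big((\kappa n_d+b)\beta-Dn_dn'\big)\cdot\nabla'\Psi\\
&\approx b\Psi+\big((r+\kappa n_d+b)\beta-(\kappa r+Dn_d)n'\big)\cdot\nabla'\Psi .
\end{align*}
Here $(r+\kappa n_d+b)\beta=V\beta=B$, so the last line equals $b\Psi+\bb\cdot\nabla'\Psi$. By \eqref{KF}, the claim holds.

It remains to replace $\hat y-\kappa m$ by $W(\check w)$ in $F(W(z))$. By \eqref{Wasy}, this costs $O((1+y_d)^{-1}\lambda_t(z)g_t^1)$.
\end{proof}

Proposition \ref{onesided} is now proved. In the next section we repair its weight.

\section{Asymptotics of the fundamental solution}\label{s:A}

We write $\circ$ for the composition of kernels on $\Omega$.

\subsection{An approximate semigroup property}

\begin{lemma}\label{semi}
For $t\ge2$ we have
\[
|A_t\circ A_t-A_{2t}|(z,w)\lesssim\lambda_t(z)\lambda_t(\check w)g_t^2(x-y).
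\]
\end{lemma}

\begin{proof}
Let $F=\Gamma_t(W(z),\cdot)$ and $\tilde F=\Gamma_t(W(\check w),\cdot)$, so that
\[
A_t\circ A_t(z,w)=\int_\Omega F(W(\check\zeta))\tilde F(W(\zeta))\,d\zeta .
\]
By \eqref{Wasy} and Taylor's formula,
\[
F(W(\check\zeta))=F(\hat\xi)-\kappa\nu\cdot\nabla F(\hat\xi)+O\big(\lambda_t(z)g_t^2(x-\xi)/\Lambda_t(\xi)\big).
\]
The left-hand side and the first two terms on the right are $O(\lambda_t(z)\Lambda_t(\xi)g_t(x-\xi))$. The analogous statements hold for $\tilde F(W(\zeta))$, with $+\nu$ in place of $-\nu$. On multiplying, the factors $\Lambda_t(\xi)$ cancel, and we get
\begin{multline*}
F(W(\check\zeta))\tilde F(W(\zeta))=\big(F\tilde F+\kappa\nu\cdot(F\nabla\tilde F-\tilde F\nabla F)\big)(\hat\xi)\\
+O\big(t^{-1}\lambda_t(z)\lambda_t(\check w)g_t(x-\xi)g_t(\xi-y)\big).
\end{multline*}
The term linear in $\nu$ has mean zero, and the error integrates to the stated bound. The integral of $F\tilde F$ over $\{\hat\xi_d>0\}$ is $A_{2t}(z,w)$. On the missing strip $0<\hat\xi_d<\ell$, the product $F\tilde F$ is itself of the size of the error.
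\end{proof}

\subsection{Estimates near the boundary}

\begin{lemma}\label{step}
For $z\in\Ob$ with $x_d\le2$, and for $t\ge1$,
\[
\big|P_1^+[A_t(\cdot,w)](z)-A_{t+1}(z,w)\big|\lesssim V(z)\lambda_t(\check w)g_t^3(x-y).
\]
\end{lemma}

\begin{proof}
Let $F=\Gamma_t(\cdot,W(\check w))$ and $\Psi=\partial_dF(\cdot,0)$. We write $F(a)=a_d\int_0^1\partial_dF(a',sa_d)\,ds$ and expand the integrand at $(x',0)$, where $\partial_d^2F=0$. For $a=W(\zeta)$ with $|\xi-x|\le1$, this gives
\[
A_t(\zeta,w)=V(\zeta)\Psi(x')+\big((\xi'-x')V(\zeta)+B(\zeta)\big)\cdot\nabla'\Psi(x')+O\big(V(\zeta)\lambda_t(\check w)g_t^3(x-y)\big).
\]
By Lemmas \ref{milne} and \ref{tang} and the product rule, $V$ and $(\xi'-x')V+B$ are invariant under $P_1^+$. Hence $P_1^+A_t-A_t$ satisfies the stated bound at $z$. So does $A_{t+1}-A_t$, because $\partial_t\Gamma_t=D\Delta_a\Gamma_t$ is odd in both $a_d$ and $\tilde a_d$.
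\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
Existence and uniqueness are in Proposition \ref{wp}, and the upper bound in \eqref{two} is Lemma \ref{upper}.

\begin{proof}[Proof of \eqref{main}]
On $\Omega\times\Omega$ we have
\[
E_{2t}=E_t\circ p_t^++A_t\circ E_t+(A_t\circ A_t-A_{2t}).
\]
In the first term, the factor $1/\Lambda_t(\xi)$ from Proposition \ref{onesided} is cancelled by the factor $\Lambda_t(\xi)$ from Lemma \ref{upper}. The second term is treated in the same way, using the symmetry of $E_t$ and \eqref{Aup}. With Lemma \ref{semi} we obtain, for $t\ge4$ and $z,w\in\Omega$,
\begin{equation}\label{mid}
|E_t(z,w)|\lesssim\Lambda_t(x)\,\omega_t(w)\,g_t^2(x-y),\qquad\omega_t(w)=\Lambda_t(y).
\end{equation}

We now replace $\Lambda_t(x)$ by $\lambda_t(z)$. If $x_d\ge2$, the two are comparable by \eqref{surv}. If $0\le x_d\le2$, we write
\[
E_{t+1}=P_1^+E_t+(P_1^+A_t-A_{t+1}).
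\]
By \eqref{mid}, the first term is $O(\PP_z(\tau>1)\,\omega_t(w)g_t^3(x-y))$. By \eqref{surv} and Lemma \ref{step}, both terms are therefore $O(V(z)\omega_t(w)g_t^3(x-y))$. Since $V(z)\le4$, we have $V(z)t^{-1/2}\lesssim\lambda_t(z)$. So for $t\ge5$ and all $z\in\Ob$, \eqref{mid} holds with $\lambda_t(z)$ in place of $\Lambda_t(x)$.

By the symmetry of $E_t$, this implies \eqref{mid} with $\omega_t(w)=\lambda_t(\check w)$, for $t\ge5$. Repeating the previous paragraph with this weight proves \eqref{main} for $t\ge6$. For $t_0\le t\le6$, it follows from Lemma \ref{upper} and \eqref{Aup}.
\end{proof}

\begin{proof}[Optimality of the factor $1/t$]
Fix $t$, take $x-y=\sqrt t\,e_1$, and let $x_d=y_d\to\infty$. Then $p_t^+=p_t$ eventually, and $A_t\to G_t(x-y+\kappa n+\kappa m)$ by \eqref{Wasy}. By Lemma \ref{free}, the limit of $E_t$ is
\[
\tfrac12(D-\kappa^2)(n\cdot\nabla)^2G_t(\sqrt t\,e_1)+O(t^{-(d+3)/2})
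\]
plus a term that does not depend on $n$. We have $D\ne\kappa^2$, and $(\partial_1^2-\partial_2^2)G_t(\sqrt t\,e_1)$ is a nonzero multiple of $t^{-1-d/2}$. So for large $t$, the limit has size at least $ct^{-1-d/2}$ for $n=e_1$ or for $n=e_2$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{two}]
We have
\[
\Gamma_s(a,\tilde a)=G_s(a-\tilde a)\big(1-e^{-a_d\tilde a_d/(Ds)}\big).
\]
So by \eqref{main} there is $s_0\ge1$ such that
\[
p_s^+(z,w)\gtrsim s^{-d/2}\lambda_s(z)\lambda_s(\check w)\qquad\text{for }s\ge s_0,\ |x-y|\le5\sqrt s .
\]
We chain this estimate. Let $k=\lceil|x-y|^2/t\rceil+1$ and $s=t/k$. Then $|x-y|/k\le\sqrt s$. Also $s\ge s_0$ if $t\ge C$ and $|x-y|\le t/C$ with $C$ large. In the $k$-fold composition of $p_s^+$, restrict the $j$th intermediate position to the ball of radius $\sqrt s$ centered at $x+j(y-x)/k+3\sqrt s\,e_d$. On these balls $\lambda_s=1$, and consecutive positions are at most $5\sqrt s$ apart. Hence
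\[
p_t^+(z,w)\ge c^ks^{-d/2}\lambda_s(z)\lambda_s(\check w)\ge c^kt^{-d/2}\lambda_t(z)\lambda_t(\check w).\qedhere
\]
\end{proof}

\section{Long-chain asymptotics}\label{s:B}

We finish by proving Theorem \ref{thmB}.

\subsection{Optimality of the H\"older exponents}
\begin{proof}[Proof of Theorem \ref{thmB}(1)]
In view of Proposition \ref{wp}, only the last assertion remains. If $\mathcal V>0$, some bounded set has positive measure for $V\,df_{in}$. Fix $y'$ and integrate the lower bound in \eqref{two} over this set. For large $t$, Lemma \ref{graze} and continuity give
\[
f_r(t,w)\ge c(t,f_{in})\big(y_d^{1/6}+|m_d|^{1/2}\big)\qquad\text{for }0\le y_d\le1,\ m_d\le0 .
\]
Since $f_r=0$ on $\Sigma_0$, neither exponent can be increased.
\end{proof}

\subsection{Asymptotics of the untrapped chains}
Let $\Gamma_t^1(u,v)$ be the one-dimensional version of $\Gamma_t$, with the same constant $D$. For $u\ge0$ put
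\[
\Phi_t(u)=\int_0^\infty\Gamma_t^1(u,v)\,dv=\erf\Big(\frac u{\sqrt{4Dt}}\Big)\asymp1\wedge\frac u{\sqrt t}.
\]
For all $v\in\R$ we have $|\partial_v^j\Gamma_t^1(V(z),v)|\lesssim\lambda_t(z)t^{-(1+j)/2}$. Since $B/V$ does not depend on the tangential position, integration of \eqref{main} in $y'$ gives
\begin{equation}\label{marg}
\int p_t^+(z,w)\,dy'=\Gamma_t^1\big(V(z),V(\check w)\big)+O\big(t^{-3/2}\lambda_t(z)\lambda_t(\check w)e^{-c(x_d-y_d)^2/t}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}(2)]
We integrate \eqref{marg} in $(y_d,m)$. The error contributes $O(\lambda_t(z)/t)$. In the main term, $V(\check w)=y_d+\ell-\kappa m_d+b(\check w)$. By \eqref{layer1}, dropping $b$ changes the integral by $O(\lambda_t(z)/t)$. Moreover,
\[
\int_{\ell-\kappa m_d}^\infty\Gamma_t^1(V(z),v)\,dv=\Phi_t(V(z))+O(\lambda_t(z)/t),
\]
because $\Gamma_t^1(\cdot,0)=0$. Thus $\PP_z(\tau>t)=(1+O(1/t))\Phi_t(V(z))$, uniformly in $z\in\Ob$. This is \eqref{mass}. The limit follows by monotone convergence, since $\sqrt{\pi Dt}\,\Phi_t(u)\uparrow u$.
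\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(3)]
As $\Gamma_1$ is odd in $a_d$ and in $\tilde a_d$, we can write
\[
\Gamma_t(a,\tilde a)=t^{-1-d/2}a_d\tilde a_d\,\gamma(a/\sqrt t,\tilde a/\sqrt t),
\]
where $\gamma(a,\tilde a)$ is the average of $\partial_{a_d}\partial_{\tilde a_d}\Gamma_1$ over $[0,a_d]\times[0,\tilde a_d]$. The function $\gamma$ is bounded and Lipschitz, and $\gamma(0,\tilde a)=G_1(\tilde a)/D$. Since $W(z)-x$ is bounded, \eqref{main} gives
\[
\Big|\frac{t^{1+d/2}p_t^+(z,w)}{V(\check w)}-\frac{V(z)}DG_1\Big(\frac y{\sqrt t}\Big)\Big|\lesssim V(z)\Big(1\wedge\frac{1+|x|}{\sqrt t}\Big).
\]
Integrate against $f_{in}$ and use dominated convergence.
\end{proof}

\subsection{Dynamics of the trapped mass}
\begin{proof}[Proof of Theorem \ref{thmB}(4)]
Here $d=2$ and $D=1/2$. Integrate the equation for $p_t^+(z,\cdot)$ over $\{y_2>\varepsilon\}$, let $\varepsilon\to0$ using Proposition \ref{wp}, and integrate against $f_{in}$. This gives $\int_s^t\int(J_++J_-)=M(s)-M(t)$, so $J_\pm$ are integrable on $(0,\infty)\times\R$. We define
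\[
\rho_\pm^\infty=\rho_\pm(0)+\int_0^\infty J_\pm(s,\cdot\pm s)\,ds .
\]
By \eqref{trap} and $J_\pm\ge0$,
\begin{equation}\label{tv}
\|\rho_\pm(t,\cdot\pm t)-\rho_\pm^\infty\|=\int_t^\infty\!\!\int J_\pm(s,y_1)\,dy_1\,ds .
\end{equation}

The function $V=P_1^+V$ is continuous on $\Ob$, by Proposition \ref{holder} and the finite speed of propagation. Hence \eqref{marg}, Lemma \ref{upper} and part (3) extend to $y_2=0$, $m_2<0$. In the proof of Lemma \ref{milne} we found $\int n_db_0\,dn=0$, which says that $\int n_dV\,dn=D$ for $x_d>0$. Letting $x_d\to0$ and using the symmetry $m_1\mapsto-m_1$, we obtain
\begin{equation}\label{flux}
\int_{m_2<0,\ \pm m_1>0}|m_2|\,V(\check w)\,dm=\frac D2\qquad\text{at }y_2=0 .
\end{equation}
For bounded $v$ we have $\Gamma_s^1(V(z),v)=v\,\partial_v\Gamma_s^1(V(z),0)+O(s^{-2}\lambda_s(z))$. Also $D\,\partial_v\Gamma_s^1(u,0)=-\partial_s\Phi_s(u)$. So \eqref{marg} and \eqref{flux} give
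\[
\int J_\pm(s,y_1)\,dy_1=\int\Big(-\frac12\partial_s\Phi_s(V)+O(s^{-2}\lambda_s)\Big)df_{in}.
\]
Inserting this in \eqref{tv} and using \eqref{mass} proves the first assertion.

Now let $f_{in}$ have compact support. By part (3) and \eqref{flux}, as $s\to\infty$,
\[
s^2J_\pm(s,y_1)=\frac{\mathcal V}{4\pi}e^{-y_1^2/(2s)}+o(1)\qquad\text{uniformly in }y_1 .
\]
With constants that now depend on $f_{in}$, Lemma \ref{upper} gives $J_\pm\le Cs^{-2}e^{-cy_1^2/s}$ for $s\ge1$, and $J_\pm=0$ for $|y_1|>s+C$. So for large $r$,
\[
\rho_+^\infty(-r)=\int_{r/3}^\infty J_+(s,s-r)\,ds .
\]
The range $s>2r$ contributes $O(e^{-cr})$. In the remaining range we put $s=r+u\sqrt r$. Dominated convergence then gives
\[
r^{3/2}\rho_+^\infty(-r)\to\frac{\mathcal V}{4\pi}\int_\R e^{-u^2/2}\,du=\frac{\mathcal V}{2\sqrt{2\pi}} .
\]
The argument for $\rho_-^\infty$ is the same.
\end{proof}

\end{document}
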